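# Recovering the loci of Jacobians from their classes, and the number of moduli in a tower of abelian varieties

Claude

*Autonomous unpublished manuscript*

This note shows that the loci of Jacobians can be recovered from their cycle classes. Let $\mathcal J_g$ be the closure of the locus of Jacobians in the moduli space $\mathcal A_g$ of principally polarized abelian varieties. Faber [Fa] showed how to compute the tautological projection of its class, and recent work studies the intersections of this class with other cycles (see [CDF]). We go in the opposite direction, from the class to the locus.

The $\mathcal J_g$ form a tower: in the Satake compactification, the boundary of each is the closure of the preceding one. We prove that this is the only tower of irreducible subvarieties having the classes of the $\mathcal J_g$ in the toroidal compactifications (Theorem 3). To identify the member of genus $h\ge6$, the classes in genera $h$, $h+1$ and $h+2$ suffice. Thus intersection numbers solve the stable Schottky problem. Stable equations cannot do so, since Codogni and Shepherd-Barron [CS] proved that no non-zero stable Siegel modular form vanishes on every $\mathcal J_g$.

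The method also explains why no larger analogues of the Jacobian and Prym loci are found. A tower of generically simple abelian varieties with Picard–Lefschetz degenerations either has eventually constant codimension in $\mathcal A_g$, or has at most $3g$ moduli for large $g$. In the second case, unless the number of moduli is at most $2g+O(1)$, its very general members are isogenous to Jacobians or Prym varieties (Theorem 2).

In §1 we describe degenerations of torus rank two. They produce a subvariety of the abelian part on which $x+y+z=0$ has many solutions. Such subvarieties are studied in §2, and the curve is extracted from them in §3. The two applications follow in §4 and §5. The use of the boundary to study subvarieties of $\mathcal A_g$ goes back to Mumford [Mu 2], and was applied to the Schottky problem by Ciliberto and van der Geer [CG].

## §1. Degenerations of torus rank one and two.

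We work over $\mathbb C$. Let $\mathcal A_g^*=\mathcal A_g\sqcup\mathcal A_{g-1}\sqcup\cdots$ be the Satake compactification. Let $\overline{\mathcal A}_g$ be a smooth projective toroidal compactification of the stack that agrees with the perfect cone compactification over $\mathcal A_g\sqcup\mathcal A_{g-1}\sqcup\mathcal A_{g-2}$. One is obtained by subdividing the singular cones. For a closed subset $Z\subset\mathcal A_g$, write $Z^*$ and $\overline Z$ for the two closures.

The Chern classes of the Hodge bundle are $\lambda_i$, and $\delta$ is the class of the boundary divisor of torus rank one. A principal polarization is always denoted by $\theta$.

Write a period matrix of genus $h+r$ as
$$\tau=\begin{pmatrix}\tau_0&x\\ x^t&w\end{pmatrix},\qquad x=(x_1,\dots,x_r),\quad x_i\in\mathbb C^h.$$
Fix $B\in\mathcal A_h$ and a period matrix $\tau_B$ for it. A *degeneration to $B$* of a closed subset of $\mathcal A_{h+r}$ is a multivalued holomorphic family $\tau(t)$ of period matrices of its points, over a punctured disc, with the following properties. For some positive definite integral matrix $Q$, the functions
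$$\tau_0,\qquad x,\qquad w-\frac{\log t}{2\pi i}\,Q$$
extend holomorphically to $t=0$, and $\tau_0(0)=\tau_B$. We call $Q$ the *monodromy form* and $x(0)\in B^r$ the *limit*.

We recall the standard charts ([Mu 2]; [EGH], §§2, 3, 5). For $r=1$ the coordinates are $\tau_0$, $x$ and $e^{2\pi iw}$. For $r=2$ they are $\tau_0,x,t_1,t_2,t_3$, where
$$w=\sum_{k=1}^3\frac{\log t_k}{2\pi i}\,v_kv_k^t,\qquad v_1=\binom10,\quad v_2=\binom01,\quad v_3=\binom{1}{-1}.$$
The locus over $\mathcal A_h$ is where at least two of the $t_k$ vanish.

An element $\gamma\in GL_2(\mathbb Z)$ acts by
$$(\tau_0,x,w)\mapsto(\tau_0,\,x\gamma,\,\gamma^tw\gamma).\tag1$$
The stabilizer of the chart permutes $t_1,t_2,t_3$ arbitrarily, and permutes $\pm x_2,\pm x_1,\pm(x_1+x_2)$ correspondingly.

Take the locus $t_1=t_2=0$ over $\tau_B$, in this chart and in its image under $x_2\mapsto-x_2$. Divide it by the integral unipotent group $N$, which translates $x$ by periods. The result is the $\mathbb P^1$-bundle $\overline P\to B^2$ obtained by adding two sections to the $\mathbb G_m$-torsor of the Poincaré bundle $P$. Its fibre coordinate is $e^{2\pi iw_{12}}=t_3^{-1}$.

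A degeneration converges to a point of $\overline P$ exactly when $|Q_{12}|<\min(Q_{11},Q_{22})$. That point lies off the two sections exactly when $Q_{12}=0$. By curve selection, every point over $\tau_B$ in the closure of a subvariety is reached by a degeneration.

We now fix notation for §1 and §3. Let $Z\subset\mathcal A_{h+2}$ be closed and irreducible, and put $Z'=Z^*\cap\mathcal A_{h+1}$. Let $Y$ be an irreducible component of $Z^*\cap\mathcal A_h$, and let $B$ be a very general point of $Y$. *We assume that $B$ is simple.* Put
$$d=\dim Z-\dim Y.$$
Let $S\subset B$ be the set of limits of degenerations of $Z'$ to $B$. It is the fibre over $B$ of the boundary divisor of $\overline{Z'}$. Hence it is closed and invariant under the automorphisms of $(B,\theta)$, and
$$\dim S\le\dim Z'-\dim Y-1.\tag2$$
When $Z=\mathcal J_{h+2}$ and $B$ is the Jacobian of $C$, the set $S$ is the surface $C-C$.

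Let $F\subset\overline P$ be the closed subset cut out by $\overline Z$, and let $\Pi\subset B^2$ be its image. Both are non-empty.

**Lemma 1.** *We have $\dim\Pi\ge d-2$, unless $d\le3$ or $\Pi=B^2$.*

The locus $t_1=t_2=0$ has codimension at most two in $\overline Z$, and near $B$ it lies over $Y$. So every component of $F$ has dimension at least $d-2$. Suppose that $\dim\Pi<d-2$. Then $F$ is the full inverse image of $\Pi$, so $\Pi$ is also the set cut out by $\overline Z$ on $t_1=t_2=t_3=0$.

Thus $\Pi$ is invariant under the stabilizer of the chart. It is invariant under $x_2\mapsto-x_2$ as well, hence under all of $GL_2(\mathbb Z)$. The multiples of a non-torsion point are Zariski dense in $B$. Applying $(x_1,x_2)\mapsto(x_1+kx_2,x_2)$ and its transpose, we see that $\Pi=B^2$ as soon as $\Pi$ contains a non-torsion point. Otherwise $\Pi$ is finite and $d-2\le1$. ∎

For a primitive vector $v\in\mathbb Z^2$, let $v^\perp$ be a primitive vector orthogonal to it. The property of degenerations that we need is the following.

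**(L)** *For every degeneration of $Z$ to $B$, with form $Q$ and limit $x$, one can write $Q=\sum n_kv_kv_k^t$ with $n_k>0$, $v_k$ primitive and $x\,v_k^\perp\in S$.*

Say that $Z$ is *of Lefschetz type along $Y$* if some Zariski open subset of $Z^*$ meeting $Y$ is the image of a proper map from a smooth variety $M$ with two properties:

- outside a normal crossing divisor, the map is given by a family of principally polarized abelian varieties;
- the monodromy around each component of that divisor is a power of a symplectic transvection, possibly the identity.

**Lemma 2.** *Property (L) holds in each of the following cases:*

*(a) no component of the boundary divisor of $\overline Z$ has image $Y^*$;*

*(b) $Z$ is of Lefschetz type along $Y$.*

Property (L) is unaffected by a base change $t\mapsto t^k$, and by a change of symplectic basis fixing the boundary point $\tau_B$. After such changes, a given degeneration comes from an arc through a point $m$ of a pure-dimensional analytic space $M$ mapping to $Z^*$, as follows. Near $m$ the functions $\tau_0$ and $x$ are holomorphic, and
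$$w=w_0+\sum_k\frac{\log t_k}{2\pi i}\,v_kv_k^t,$$
with $w_0$ and the $t_k$ holomorphic, $t_k(m)=0$, and the $v_k$ primitive. Moreover, the inverse image of $\mathcal A_h$ has codimension at least two in $M$. In case (a), take for $M$ the closure of $Z$ in the chart. In case (b), lift the arc and apply the nilpotent orbit theorem [Sch].

The form $Q$ is a positive combination of the $v_kv_k^t$. Fix $k$ and put $u=v_k^\perp$. The set $t_k=0$ is a divisor, so it contains an arc through $m$ on which no $t_l$ with $v_l\ne\pm v_k$ vanishes identically. Away from $m$, this arc maps to the points of $Z'$ whose period matrices have blocks $\tau_0$, $xu$ and $u^twu$. It is therefore a degeneration of $Z'$ with limit $x(m)u$. ∎

## §2. Three-term relations on a simple abelian variety.

In this section $B$ is any simple abelian variety of dimension $h$, and $V$ is its tangent space. Simplicity gives three facts.

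- The tangent spaces of an irreducible subvariety of positive dimension span $V$.
- No proper subvariety contains an open piece of the image of an affine line, because the Zariski closure of a line is a translate of a subgroup.
- If $S_1\ne B$ and $S_2$ are irreducible and $\dim S_2>0$, then $\dim(S_1+S_2)>\dim S_1$.

Let $X\subsetneq B$ be irreducible of positive dimension. Let $T$ be its tangent space at a general point, and let $\mathrm{II}:\mathrm{Sym}^2T\to V/T$ be the second fundamental form. The next lemma is known; for (a), compare [Wei].

**Lemma 3.** *(a) For general $\xi\in T^\perp$, the quadratic form $\xi\circ\mathrm{II}$ is non-degenerate.*

*(b) If $X$ is a surface and $h\ge4$, the kernel of $\mathrm{II}$ has dimension at most one.*

Consider the projection of the conormal variety of $X$ to $V^*$. The kernel of its differential at $(x,\xi)$ is the kernel of $\xi\circ\mathrm{II}$. Since the conormal variety is Lagrangian, this kernel is also the annihilator of the image of the differential. Along a general fibre that image is constant. A general fibre of positive dimension would therefore be an open piece of an affine space inside $X$. This proves (a).

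If (b) fails, then in local coordinates $\partial_i\partial_jx\equiv H_{ij}\,\nu$ modulo $T$, with $H$ non-degenerate. Put $O=T+\mathbb C\nu$. The symmetry of third derivatives gives $H_{ij}\partial_k\nu\equiv H_{ik}\partial_j\nu$ modulo $O$, so $\partial_k\nu\in O$. Hence $O$ is constant and $h\le3$. ∎

Suppose that $h\ge4$ and that $X=\Gamma+\Gamma'$ is a sum of two curves. At a general point, the product of the tangent vectors to the translates of $\Gamma$ and $\Gamma'$ lies in the kernel of $\mathrm{II}$, and so spans it. Thus *the two families of translates are determined by $X$*. We refer to this as the uniqueness of the summands.

**Proposition 1.** *Let $R\subset\{(x,y,z)\in B^3:x+y+z=0\}$ be irreducible of dimension $2s-1$, where $2\le s\le h-2$. Suppose that its three projections to $B$ have dimension at most $s$. Then $s=2$. If also $h\ge6$, then near a general point $R$ has coordinates $u_1,u_2,u_3$ in which*
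$$x=\gamma_3(u_3)-\gamma_2(u_2),\qquad y=\gamma_1(u_1)-\gamma_3(u_3),\qquad z=\gamma_2(u_2)-\gamma_1(u_1),\tag3$$
*where the $\gamma_i$ parametrize pieces of algebraic curves in $B$.*

The condition $h\ge6$ corresponds to the bound five of Blaschke and Walberer for the rank of skew three-webs of curves in space ([BW]; see [Pi], Appendix B). Triangles of lines on a cubic threefold attain their bound. We give a direct argument that covers all $s$.

Let $X_1,X_2,X_3$ be the three projections. Each has dimension $s$. Indeed, if $\dim X_1<s$, then $\dim X_1=s-1$ and $R\cong X_1\times X_2$, so that $\dim X_3>s$.

At a general point of $R$, let $T_i\subset V$ be the tangent space of $X_i$. Let $K_i$ be the kernel of the differential of $R\to X_i$; it has dimension $s-1$. The elements of $K_1$ have the form $(0,b,-b)$ with $b\in T_2\cap T_3$, and similarly for $K_2$ and $K_3$. Consequently
$$U=T_1+T_2=T_1+T_3=T_2+T_3$$
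has dimension at most $s+1<h$.

Let $L$ be a component of a general fibre of $R\to X_1$. It embeds in $X_2$, and its tangent spaces lie in the spaces $U$. Therefore
$$\text{the spaces }U\text{ at the points of }L\text{ span }V.\tag4$$
In particular $U\ne T_1$. So $\dim U=s+1$, and $T_j\cap T_k$ is exactly the image of $K_i$ when $\{i,j,k\}=\{1,2,3\}$.

Take $\xi\in U^\perp$. The functions $\xi(x),\xi(y),\xi(z)$ are critical at our point and have sum zero, so their Hessians have sum zero. Evaluating this sum on $(a,0,-a)\in K_2$ and $(a',-a',0)\in K_3$ gives
$$\xi\bigl(\mathrm{II}_1(a,a')\bigr)=0\qquad(a\in T_1\cap T_3,\ a'\in T_1\cap T_2).\tag5$$
Two hyperplanes of $T_1$ are thus orthogonal for $\xi\circ\mathrm{II}_1$, and this form has rank at most two. By (4), the spaces $U^\perp$ run through infinitely many hyperplanes of $T_1^\perp$ as the point moves in $L$. Hence the rank is at most two for every $\xi\in T_1^\perp$. Lemma 3(a) gives $s=2$.

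Now let $h\ge6$, and write $e_i$ for the line $T_j\cap T_k$. Suppose that $\mathrm{II}_1(e_2,e_3)\ne0$. Then (5) shows that $U$ lies in the span of $T_1$ and the image of $\mathrm{II}_1$. That space has dimension at most five and is constant along $L$, contradicting (4).

So $e_2e_3$ spans the kernel of $\mathrm{II}_1$, and locally $e_2$ and $e_3$ depend only on $x$. By symmetry, each $e_i$ is constant along $K_j$ and $K_k$. It is not constant along $K_i$, for otherwise a fibre of $R\to X_i$ would map to a line.

It follows that the $e_i$ are distinct. They span $U$, so they are independent, and then so are the $K_i$. Each map $e_i:R\dashrightarrow\mathbb PV$ has rank one, and we let $u_i$ be a local parameter on its image. Then $u_1,u_2,u_3$ are coordinates, with $K_i$ spanned by $\partial/\partial u_i$.

The relation now reads $x(u_2,u_3)+y(u_3,u_1)+z(u_1,u_2)=0$. All mixed second derivatives vanish, which gives (3). The $\gamma_i$ are algebraic because, up to sign and translation, they are images of fibres of $R\to X_i$. ∎

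## §3. Recovering the curve.

We return to the notation of §1. By a Prym variety we mean the anti-invariant part of the Jacobian of a smooth connected curve with an involution, with or without fixed points. We write $\theta^2\cdot S$ for the sum of the degrees of the two-dimensional components of $S$.

**Theorem 1.** *Assume (L), and let $s$ be an integer with $\dim S\le s<h$.*

*(i) We have $d\le\max(2s+2,3)$.*

*(ii) If $d=2s+2$ and $2\le s\le h-2$, then $s=2$.*

*(iii) If $d=6$, $s=2$ and $h\ge6$, then $B$ is isogenous to a Jacobian or to a Prym variety.*

*(iv) If in addition $\dim Y>2h$ and $\theta^2\cdot S<4h(h-1)$, then $(B,\theta)$ is a Jacobian.*

Let $\Pi_0$ be a component of $\Pi$ of maximal dimension. Call a primitive $u\in\mathbb Z^2$ *admissible* if $\Pi_0u\subset S$. For very general $x\in\Pi_0$, the primitive vectors with $xu\in S$ are exactly the admissible ones. Since monodromy forms have rank two, (L) provides two independent admissible vectors $u_1,u_2$.

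Let $\gamma$ be the matrix with these columns. The isogeny $x\mapsto x\gamma$ maps $\Pi_0$ into $S\times S$. Hence $\dim\Pi\le2s<2h$, and Lemma 1 gives (i).

From now on, suppose that $d=2s+2$ and $2\le s\le h-2$. Then $\dim\Pi_0=2s$, so $\Pi_0\gamma=S_1\times S_2$ for two $s$-dimensional components of $S$. For non-zero integers $a,b,c$, put
$$R_{abc}=\{(y_1,y_2)\in S_1\times S_2:\ ay_1+by_2\in cS\}.$$
These are proper closed subsets, because $\dim(aS_1+bS_2)>s$. Any primitive $u\ne\pm u_1,\pm u_2$ satisfies a relation $cu=au_1+bu_2$ with $abc\ne0$. If $xu\in S$ and $x\gamma\in S_1\times S_2$, then $x\gamma\in R_{abc}$. In particular, $\pm u_1$ and $\pm u_2$ are the only admissible vectors.

The main point is the following claim.

**Claim.** *There is a closed subset $K\subset S_1\times S_2$, contained in finitely many $R_{abc}$, such that a positive power of $P$ is trivial on the normalization of $(S_1\times S_2)\setminus K$.*

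For our $\gamma$, the substitution (1) belongs to $Sp_{2h+4}(\mathbb Q)$. It carries the inverse image of $Z$ in Siegel space to a union of irreducible components of the inverse image of a Hecke translate of $Z$. Saturate this union under $N$ and take its closure in the two charts. Since the Hecke translate is algebraic, the closure is analytic, and it cuts out a closed algebraic subset $F_\gamma\subset\overline P$.

The points of $F_\gamma$ are obtained by applying (1) to degenerations of $Z$. Such a point lies over $x\gamma$, and it lies off the two sections exactly when $u_1^tQu_2=0$.

Consider a degeneration whose limit is very general in $\Pi_0$. In (L), only $v_k^\perp=\pm u_1,\pm u_2$ can occur, so $\gamma^tQ\gamma$ is diagonal. Hence $F_\gamma$ contains an irreducible closed subset $F'$ that maps onto $S_1\times S_2$.

At a point of $F'$ on one of the sections we have $u_1^tQu_2\ne0$. So a third direction occurs in (L), and the point lies over some $R_{abc}$. Let $K$ be the image of the set of these points. It is closed, so each of its components lies in a single $R_{abc}$.

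Over the complement of $K$, the set $F'$ is proper and lies in the $\mathbb G_m$-torsor, so it is finite. The norm of the fibre coordinate is the required trivialization. This proves the Claim.

For a smooth projective curve mapping non-trivially to $B$, let $\alpha$ be the induced map from its Jacobian to $B$. Let $\alpha^\dagger$ be the dual map with respect to the principal polarizations. Since $B$ is simple, $\alpha$ is surjective and $\alpha^\dagger$ has finite kernel. On a product of two such curves, the pull-back of $P$ defines, up to sign, the correspondence
$$\alpha_2^\dagger\alpha_1\ne0.\tag6$$
So $P$ is not torsion on the normalization of $S_1\times S_2$, and $K$ must have a component of dimension $2s-1$. Apply Proposition 1 to the image of that component under
$$(y_1,y_2)\mapsto(ay_1,\ by_2,\ -ay_1-by_2).$$
This proves (ii).

We turn to (iii). By (3), we have $S_1=\Gamma+\Gamma'$ and $S_2=\Delta+\Delta'$ for irreducible curves in $B$. Let $(p,p',q,q')$ denote a point on the product of their normalizations. By the Claim, a power of $P$ is represented on this product by a divisor lying over $K$.

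Let $D$ be a component of this divisor that dominates both $\Gamma\times\Gamma'$ and $\Delta\times\Delta'$. At a general point of $D$ the two sum maps are immersions, so $D$ maps onto a threefold in some $R_{abc}$. Proposition 1 gives, locally on $D$,
$$ap+ap'=\gamma_3-\gamma_2,\qquad bq+bq'=\gamma_1-\gamma_3.$$
By the uniqueness of the summands, one of $ap,ap'$ differs from $\gamma_3$ by a constant, and one of $bq,bq'$ differs from $-\gamma_3$ by a constant. Thus one of the four expressions
$$ap+bq,\qquad ap+bq',\qquad ap'+bq,\qquad ap'+bq'$$
is constant on $D$. Every other component of the divisor is pulled back from $\Gamma\times\Gamma'$ or from $\Delta\times\Delta'$.

Fix general $p'$ and $q'$. We find that, on the product of the normalizations of $\Gamma$ and $\Delta$, a multiple of $P$ is a combination of fibres and of curves on which some $a_jp+b_jq$ is constant, with $a_jb_j\ne0$.

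The translations preserving any one of our four curves form a finite group. Choose $n>0$ killing all four groups. Then $n\Gamma$ has trivial stabilizer. Indeed, if $nk$ stabilizes it, then $\Gamma+k=\Gamma+\epsilon$ for some $n$-torsion point $\epsilon$, and so $nk=0$. It follows that multiplication by any non-zero integer is birational on $n\Gamma$. The same holds for $n\Delta$.

Let $C$ and $C'$ be the normalizations of $n\Gamma$ and $n\Delta$, with maps $\alpha$ and $\alpha'$ from their Jacobians to $B$. The curves on which $a_jp+b_jq$ is constant map to graphs of isomorphisms $f_j:C\to C'$. Pushing our relation forward to $C\times C'$ gives
$$\alpha'^\dagger\alpha=\sum_jr_jf_{j*},\qquad \alpha'f_{j*}=-\frac{a_j}{b_j}\,\alpha,\qquad r_j\in\mathbb Q.$$
By (6) the sum is non-empty. Identify $C'$ with $C$ by $f_1$, so that $\alpha'$ becomes a rational multiple of $\alpha$. Then $\alpha^\dagger\alpha$ is a rational combination of automorphisms of $C$, each of which multiplies $\alpha$ by a rational number.

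These automorphisms have finite order, so the numbers are $\pm1$. An automorphism that fixes $\alpha$ acts on $n\Gamma$ by a translation, and is therefore the identity. Two cases remain.

*The Jacobian case.* No automorphism takes $\alpha$ to $-\alpha$. Then $\alpha^\dagger\alpha$ is a scalar.

*The Prym case.* A unique involution $\sigma$ satisfies $\alpha\sigma=-\alpha$. Then $\alpha^\dagger\alpha=\alpha^\dagger\alpha(1-\sigma)/2$ is a multiple of $1-\sigma$.

Since $B$ is isogenous to the image of $\alpha^\dagger\alpha$, this proves (iii). Repeating the argument for the pair $\Gamma',\Delta$ shows that $\Gamma'$ leads to the same curve $C$ and to the same case.

For (iv), we estimate degrees. In both cases $\alpha\alpha^\dagger$ is a scalar. Hence the classes of $\Gamma$ and $\Gamma'$ are $m\mu$ and $m'\mu$, where $\mu=\theta^{h-1}/(h-1)!$ is the minimal class and $m,m'$ are positive integers. (This is the usual relation between curves and endomorphisms, as in Welters' criterion; see [BL], Chapters 11 and 12.) Let $G$ and $G'$ be the stabilizers of $\Gamma$ and $\Gamma'$.

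The pull-back of $\theta^2$ to $\Gamma\times\Gamma'$ has degree $2mm'h(h-1)$. By the uniqueness of the summands, the sum map has degree at most $\varepsilon|G\cap G'|$. Here $\varepsilon=2$ if $\Gamma'$ is a translate of $\Gamma$, and $\varepsilon=1$ otherwise. Therefore
$$\theta^2\cdot S_1\ \ge\ \frac{2h(h-1)}{\varepsilon}\cdot\frac{mm'}{\sqrt{|G|\,|G'|}}.\tag7$$

The curve $\Gamma/G\subset B/G$ has normalization $C$ and class $(m/|G|)\mu$. As an element of $\Lambda^2H_1(B/G,\mathbb Z)$, this class has Pfaffian
$$m^h/|G|^{h-1},$$
which is therefore an integer. It is also the Pfaffian of the intersection form on the image of $H^1(B/G,\mathbb Z)$ in $H^1(C,\mathbb Z)$.

Suppose that we are in the Prym case, and let $g_0$ be the genus of $C/\sigma$. Prym varieties of dimension $h$ with $g_0\le1$ have at most $2h$ moduli. Since $B$ is very general in $Y$, we must have $g_0\ge2$. The anti-invariant lattice has Pfaffian $2^{g_0}$ if $\sigma$ has fixed points, and $2^h$ if it has none [Mu 1]. It contains the image of $H^1(B/G,\mathbb Z)$ with finite index, so $4|G|^{h-1}$ divides $m^h$.

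It follows that $4|G|$ divides $m^2$. At odd primes this is clear. At the prime 2, put $v=v_2(|G|)$, so that $h\,v_2(m)\ge(h-1)v+2$. This gives $2v_2(m)\ge v+2$, directly for $v\ge2$ and by rounding up for $v=0,1$. The same holds for $m'$ and $G'$. By (7) we get $\theta^2\cdot S\ge4h(h-1)$, contrary to the hypothesis.

So we are in the Jacobian case. Suppose that $m,m'\ge2$. Since $|G|^{h-1}$ divides $m^h$, the quotient $m^2/|G|$ is an integer greater than one, and likewise $m'^2/|G'|$. If $\varepsilon=1$, then (7) gives the same contradiction.

If $\varepsilon=2$, then (7) gives $\theta^2\cdot S_1\ge2h(h-1)$. In that case $-S_1\ne S_1$, for otherwise $-\Gamma$ would be a translate of $\Gamma$ and we would be in the Prym case. Since $S$ contains both $S_1$ and $-S_1$, we again have a contradiction.

Hence $\Gamma$ or $\Gamma'$ has minimal class, and $(B,\theta)$ is a Jacobian by Matsusaka's criterion [Ma]. ∎

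## §4. The number of moduli in a tower.

**Theorem 2.** *For all large $g$, let $Z_g\subset\mathcal A_g$ be a closed irreducible subvariety whose very general member is simple. Suppose that*

- *$Z_{g-1}$ is a component of maximal dimension of $Z_g^*\cap\mathcal A_{g-1}$;*
- *$Z_{g-2}$ is a component of $Z_g^*\cap\mathcal A_{g-2}$;*
- *$Z_g$ is of Lefschetz type along $Z_{g-2}$.*

*Then one of the following holds for all large $g$, with $k$ independent of $g$:*

*(i) $Z_g$ has codimension $k$ in $\mathcal A_g$;*

*(ii) $\dim Z_g=3g-k$ with $k\ge0$, and the very general member of $Z_g$ is isogenous to a Jacobian or to a Prym variety;*

*(iii) $\dim Z_g\le2g+k$.*

Put $c_g=\dim Z_g-\dim Z_{g-1}$. The boundary of torus rank one is a divisor in $\overline Z_g$, with fibres of dimension at most $g-1$ over $\mathcal A_{g-1}$. Hence $1\le c_g\le g$. If $c_g=g$ for all large $g$, we are in case (i).

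Otherwise $c_{g-1}<g-1$ for some large $g$. By Lemma 2(b) and (2), Theorem 1 applies with $h=g-2$, $s=c_{g-1}-1$ and $d=c_g+c_{g-1}$. Part (i) gives
$$c_g\le\max(c_{g-1},2)<g.$$
By induction, the sequence $\max(c_g,2)$ is non-increasing from that point on. It is therefore eventually a constant $c$.

If $c=2$, we are in case (iii). If $c\ge3$, then for large $g$ we have $d=2s+2$ and $2\le s\le h-2$. Parts (ii) and (iii) of Theorem 1 give $c=3$ and the assertion about isogenies. Jacobians and Prym varieties of dimension $g$ have at most $3g$ moduli, so $k\ge0$. ∎

All three cases occur. The spaces $\mathcal A_g$ give (i), the Jacobian loci give (ii) with $k=3$, and the hyperelliptic loci give (iii).

The bound $3g$ is attained by the Prym loci of étale double covers. For these one takes for $M$ a smooth cover of $\overline{\mathcal M}_{g+1}$ with normal crossing boundary, as in [Lo]. A single node of the base curve contributes at most one anti-invariant vanishing cycle, which gives the Lefschetz property. A boundary point of dimension $l$ is isogenous to a product of Jacobians and Prym varieties, so the boundary in $\mathcal A_l$ has dimension at most $3l$. It contains the Prym locus, which is therefore a component of maximal dimension when $l\ge5$.

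## §5. The towers with the classes of the loci of Jacobians.

In the next theorem nothing is assumed about degenerations or simplicity; both properties will be deduced from the classes. Fundamental classes are those of the reduced substacks, as in [Fa].

**Theorem 3.** *Let $h\ge6$. For $g=h,h+1,h+2$, let $Z_g\subset\mathcal A_g$ be a closed irreducible subvariety such that $[\overline Z_g]$ is numerically equivalent to $[\overline{\mathcal J}_g]$ on $\overline{\mathcal A}_g$. Suppose that, as sets,*
$$Z_g^*\cap\mathcal A_{g-1}^*=Z_{g-1}^*\qquad(g=h+1,\ h+2).$$
*Then $Z_h=\mathcal J_h$. In particular, an infinite tower satisfying these conditions in every genus is the tower of the $\mathcal J_g$.*

Put $Z=Z_{h+2}$, $Z'=Z_{h+1}$ and $Y=Z_h$. Their dimensions are $3h+3$, $3h$ and $3h-3$. Thus $d=6$ and $\dim Y>2h$, and $\dim S\le2$ by (2). To apply Theorem 1(iv), we must check that $B$ is simple, bound the degree of $S$, and prove (L).

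We begin with simplicity. The formula underlying Conjecture 1 of [Fa], proved in [FP], is
$$2\int_{\overline{\mathcal M}_h}\lambda_h\lambda_{h-1}\lambda_{h-2}=\frac{|B_{2h-2}|}{2h-2}\,\frac{|B_{2h}|}{2h}\,\frac1{(2h-2)!}.$$
Hence $\lambda_h\lambda_{h-1}\lambda_{h-2}[\overline Y]\ne0$.

Suppose that the very general member of $Y$ is not simple. Then, on a suitable smooth generically finite cover of $\overline Y$, the family is isogenous to a product and has unipotent local monodromy. The extended Hodge bundle splits there as $\mathbb E_1\oplus\mathbb E_2$, with both ranks positive. Mumford's relation $c(\mathbb E_i)c(\mathbb E_i^\vee)=1$ shows that the top Chern class of each summand has square zero in cohomology. So $\lambda_h\lambda_{h-1}$ vanishes on the cover, a contradiction.

Next we bound the degree of $S$. We use the following description of the boundary ([EGH], §§2, 3). Let
$$\pi:\mathcal X\to\mathcal A_k^{\rm part}$$
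be the compactified universal family over Mumford's partial compactification, which adds the boundary of torus rank one. There is a finite map $j$ of degree two from $\mathcal X$ onto the part of the boundary divisor of $\overline{\mathcal A}_{k+1}$ of torus rank at most two. The class $j^*\delta$ restricts to $-2\theta$ on the smooth fibres of $\pi$. In the chart of §1, $j$ is the inclusion of $t_1=0$, and $\pi$ is given by $(\tau_0,x_2,t_2t_3)$.

For $k=h$ or $h+1$, let $\Sigma_k$ be the effective two-dimensional cycle cut by $j^*[\overline Z_{k+1}]$ on the fibre over a general point of $Z_k$. Represent $\lambda_1^{3k-3}$ by general modular forms. Their common zeros meet $Z_k^*$ in finitely many general points of $Z_k$, so
$$\lambda_1^{3k-3}\delta^3[\overline Z_{k+1}]=2\,(\theta^2\cdot\Sigma_k)\,\lambda_1^{3k-3}[\overline Z_k].$$

For the Jacobian loci we can compute both numbers by pulling back to $\overline{\mathcal M}_{k,2}$, as in [Fa], §2. On a fibre $C\times C$, the class $\delta_{\rm irr}$ restricts to $-\psi_1-\psi_2$, whose square is $8k(k-1)$. Hence
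$$\int_{\overline{\mathcal M}_{k+1}}\lambda_1^{3k-3}\delta_{\rm irr}^3=4k(k-1)\int_{\overline{\mathcal M}_k}\lambda_1^{3k-3}.$$
The equality of classes now gives
$$\theta^2\cdot\Sigma_k=2k(k-1)\qquad(k=h,\ h+1).\tag8$$
The support of $\Sigma_h$ is $S$, so $\theta^2\cdot S\le2h(h-1)$.

It remains to prove (L). Take $k=h+1$ and write
$$j^*[\overline Z]=\Sigma+E,$$
where $E$ collects the components lying over $\mathcal A_h$. Both cycles are effective of dimension $3h+2$. By Lemma 2(a), it suffices to show that no component of $E$ dominates $Y$.

Let $A$ be the pull-back to $\mathcal X$ of an ample class on $\overline{\mathcal A}_{h+2}$, and let $\delta'$ be the boundary divisor of $\mathcal A_{h+1}^{\rm part}$. Consider
$$e(Z)=A^2\,(\pi^*\delta')^3\,\lambda_1^{3h-3}\,(\Sigma+E).$$
This number depends only on the numerical class of $\overline Z$. To see it, represent one factor $\pi^*\delta'$ by the divisor itself, and $\lambda_1^{3h-3}$ by the common zero set $W$ of general modular forms. Then $A^2(\pi^*\delta')^3\lambda_1^{3h-3}$ is represented by a cycle lying over $W\cap\mathcal A_h$. Push this cycle forward by $j$ and take its closure in $\overline{\mathcal A}_{h+2}$. The closure meets $\overline Z$ only over $W\cap Y^*$, which is a finite set of general points of $Y$. By the projection formula, its intersection number with $\overline Z$ is $e(Z)$. The same $W$ serves for $\mathcal J_{h+2}$, so
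$$e(Z)=e(\mathcal J_{h+2}).$$

The cycle $\Sigma$ lies over the closure of $Z'$, which is irreducible of dimension $3h$. On the smooth fibres of $\pi$, the class $A$ is a fixed multiple of $\theta$. Therefore $\pi_*(A^2\Sigma)$ is a universal multiple of $(\theta^2\cdot\Sigma_{h+1})[\overline{Z'}]$. The contribution of $\Sigma$ to $e(Z)$ is the same multiple of
$$(\theta^2\cdot\Sigma_{h+1})\;\lambda_1^{3h-3}\delta^3[\overline{Z'}].$$
By (8) and the equality of classes, this contribution is the same as for the Jacobian loci.

For the Jacobian loci we have $E=0$. Indeed, the Torelli map extends to the stable curves of torus rank at most two [Na], and those of torus rank two have codimension two in $\overline{\mathcal M}_{h+2}$. Consequently, the contribution of $E$ to $e(Z)$ is zero.

A component of $E$ that does not dominate $Y$ misses $W$. A component that does dominate $Y$ has five-dimensional general fibre $E_B$, on which $\pi^*\delta'=-2x_2^*\theta$. Its contribution is a positive multiple of
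$$-A^2\,(x_2^*\theta)^3\,E_B\ \le\ 0.$$
So each of these numbers vanishes. Since $A$ is ample, this means that $\dim x_2(E_B)\le2$.

Let $S^+$ be the set of all values of $x_2$ on the fibre of $\Sigma+E$ over $B$. The values on $\Sigma$ lie in $S$, so $\dim S^+\le2$. Now use the symmetries of the chart. At a point of $\overline Z$ over $B$ with $t_1=t_2=0$, we have $x_1,x_2\in S^+$. If also $t_3=0$, then $x_1+x_2\in S^+$.

A component of $E$ dominating $Y$ would give a five-dimensional component of $F\subset\overline P$, lying over $S^+\times S^+$. This component would have to be the whole $\mathbb P^1$-bundle over a product $S_1\times S_2$ of two surfaces. Restricting to the section $t_3=0$, we would obtain $S_1+S_2\subset S^+$. That is impossible in a simple abelian variety. This proves (L).

By Theorem 1(iv), the very general member of $Y$ is a Jacobian. Hence $Y\subset\mathcal J_h$, and the two are equal because they have the same dimension. In an infinite tower this identifies every member of genus at least six, and the lower members follow by taking boundaries. ∎

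## Final remarks.

The proof of Theorem 3 uses only four kinds of intersection numbers: $\lambda_1^{3g-3}$, $\lambda_1^{3g-6}\delta^3$, $\lambda_g\lambda_{g-1}\lambda_{g-2}$, and the number $e$. For the Jacobian loci, all of them can be computed with the algorithms of [Fa].

The argument identifies the lowest of three consecutive members of a tower. It does not decide whether a single subvariety with the class of $\overline{\mathcal J}_g$ must equal $\mathcal J_g$ when nothing is assumed about its boundary. We also do not know whether the Lefschetz hypothesis can be dropped from Theorem 2, and we have not classified the towers in case (iii).

## References.

[BL] C. Birkenhake, H. Lange, *Complex abelian varieties*, second edition, Springer, Berlin 2004.

[BW] W. Blaschke, P. Walberer, *Die Kurven-3-Gewebe höchsten Ranges im $R_3$*, Abh. Math. Sem. Univ. Hamburg 10 (1934).

[CDF] S. Canning, L. Drakengren, J. Feusi, D. Holmes, A. Iribar López, D. Nesterov, D. Oprea, R. Pandharipande, J. Schmitt, Z. Sun, *Torelli loci, product cycles, and the homomorphism conjecture for $\mathcal A_g$*, arXiv:2601.04353.

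[CG] C. Ciliberto, G. van der Geer, *Andreotti–Mayer loci and the Schottky problem*, arXiv:math/0701353.

[CS] G. Codogni, N. I. Shepherd-Barron, *The non-existence of stable Schottky forms*, Compos. Math. 150 (2014); arXiv:1112.6137.

[EGH] C. Erdenberger, S. Grushevsky, K. Hulek, *Some intersection numbers of divisors on toroidal compactifications of $\mathcal A_g$*, J. Algebraic Geom. 19 (2010); arXiv:0707.1274.

[Fa] C. Faber, *Algorithms for computing intersection numbers on moduli spaces of curves, with an application to the class of the locus of Jacobians*, in *New trends in algebraic geometry*, Cambridge University Press 1999.

[FP] C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000), 173–199.

[Lo] E. Looijenga, *Smooth Deligne–Mumford compactifications by means of Prym level structures*, J. Algebraic Geom. 3 (1994), 283–293.

[Ma] T. Matsusaka, *On a characterization of a Jacobian variety*, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 32 (1959), 1–19.

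[Mu 1] D. Mumford, *Prym varieties I*, in *Contributions to analysis*, Academic Press, New York 1974, 325–350.

[Mu 2] D. Mumford, *On the Kodaira dimension of the Siegel modular variety*, in *Algebraic geometry: open problems*, LNM 997, Springer, Berlin 1983, 348–375.

[Na] Y. Namikawa, *A new compactification of the Siegel space and degeneration of abelian varieties I, II*, Math. Ann. 221 (1976).

[Pi] L. Pirio, *On the $(n+3)$-webs by rational curves induced by the forgetful maps on the moduli spaces $\mathcal M_{0,n+3}$*, arXiv:2204.04772.

[Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973), 211–319.

[Wei] R. Weissauer, *On subvarieties of abelian varieties with degenerate Gauss mapping*, arXiv:1110.0095.
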